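\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}

\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\Buncoarse}{\mathfrak{Bun}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_m}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cohom}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\hcf}{\mathrm{hcf}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\cO}{\mathcal{O}}
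\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Extra structure of arbitrary weight]{Birational types of moduli stacks\\of vector bundles on a curve\\with extra structure of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Iterated Grassmannian bundles of arbitrary weights over moduli stacks of vector bundles on a curve are
  classified up to stable birational equivalence. The base field is arbitrary, and the curve only needs a line
  bundle of degree $1$. Each class has an explicit model. With finitely many possible exceptions for each rank
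  and determinant, every such stack is birational to an affine space times its model. Consequences are the
  King-Schofield theorem over finite fields and the rationality of moduli of decorated vector bundles in the
  coprime case.
\end{abstract}

\maketitle

\section*{Introduction}
Fix a smooth projective curve $C$ of genus $g \geq 2$ over a field $k$, and let $\Bun_{r,L}$ be the moduli stack
of rank $r$ vector bundles on $C$ whose determinant is a given line bundle $L$ of degree $d$. For $k$
algebraically closed, King and Schofield \cite{KS} reduced the birational type of the coarse moduli scheme to
the case of rank $\hcf(r,d)$ and degree $0$. Hoffmann \cite[Thm. 5.1]{H} extended this to a tower $\cM$ of
Grassmannian bundles $\Gr_{j_1}(\cV_1), \ldots, \Gr_{j_T}(\cV_T)$ over $\Bun_{r,L}$. He showed that $\cM$ is
birational to
\begin{equation*}
  \Aa^s \times \Bun_{h,L_0}, \qquad h := \hcf(r, d, w_1 j_1, \ldots, w_T j_T), \quad \deg(L_0) = 0,
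\end{equation*}
where $w_t$ is the weight with which scalar automorphisms act on $\cV_t$. His hypotheses are that every $w_t$
is $0$ or $\pm 1$, that $k$ is infinite, and that $C$ has a rational point. Other weights occur for instance for
Schmitt's decorated bundles \cite{schmitt}. They are left open in \cite{H}, except that a single Grassmannian
bundle with $h = 1$ is shown to be stably rational.

This paper treats all weights and all fields, assuming only that $C$ has a line bundle of degree $1$. The answer
is no longer governed by $h$ alone. For a prime $p$ and $i \geq 0$, let $\mu_p(i)$ be the least $p$-adic
valuation among $r$, $d$ and those $w_t j_t$ for which $p^{i+1} \nmid w_t$. Our main theorem \ref{mainthm} says
that this \emph{profile} $\mu$ is a complete invariant for stable birational equivalence of towers over
$\Bun_{r,L}$, and that each profile is represented by an explicit model $\cN$. If every sequence $\mu_p$ is
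constant, for example if $h = 1$ or $\hcf(r,d)$ is squarefree, then the model is $\Bun_{h,L_0}$. Otherwise $\cM$
is not stably birational to any $\Bun_{r',L'}$.

The theorem also shows that $\cM$ is actually birational to $\Aa^s \times \cN$ in the following cases: if
$r \nmid d$; if the weights are as in \cite{H}; if $\cM$ has relative dimension at least $r^2$; and, in
characteristic $0$, if the $\cV_t$ are defined over all semistable bundles. For given $r$ and $L$, this leaves
finitely many towers, for which we prove birationality only after adding at most $r^2/4$ variables. We do not
know whether these variables are needed. In the basic remaining case, removing them by a birational map over
$\Bun_{r,L}$ amounts to Amitsur's conjecture \cite{amitsur} in degree $r$; see proposition \ref{amitsur}.

To my knowledge, arbitrary weights and finite fields have not been covered since \cite{H}. The closest later work
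concerns real curves \cite{MS} and the birational geometry of Severi-Brauer varieties
\cite{krashen, florence, kollar}. The latter applies to the generic fibres of our towers; it is used here only
in corollary \ref{single}.

The proof has three ingredients. The first lowers the rank by means of extensions by trivial bundles, a
construction due to Newstead \cite{newstead} that also appears in \cite{BY} and, for coherent systems, in
\cite{BG}. Within the class of towers, it replaces both the Hecke correspondence and the general auxiliary
bundle of \cite{KS, H}. Thus no rational points have to be chosen. The second is the index reduction formula
of \cite{SvdB, blanchet, wadsworth}, which yields the profile. That it can separate index and order of the
Brauer class was noted in \cite[Rem. 4.7]{H}. The third is cancellation. Amitsur's fibre product argument
exchanges one Grassmannian bundle for another if enough free variables are present; spare variables are used in
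this way in \cite{BY, kollar}. Here it suffices to bring in one Grassmannian bundle of weight $1$. The rank then
drops, and this frees enough variables for all further exchanges.

Sections \ref{stacks} and \ref{towers} fix notation and collect formal properties of towers. Section
\ref{extensions} treats the weights $0$ and $\pm 1$ over any field, and section \ref{profiles} introduces
profiles and models. The main theorem, its consequences and the remaining cases occupy section \ref{main}.

\section{Moduli stacks and their Brauer classes} \label{stacks}
Throughout, $k$ is an arbitrary field, and $C$ is a smooth projective geometrically connected curve over $k$ of
genus $g \geq 2$. We assume given a line bundle $N$ of degree $1$ on $C$. One exists if $C(k) \neq \emptyset$,
and by F.\,K. Schmidt's theorem whenever $k$ is finite. For a line bundle $L$ of degree $d$, put
\begin{equation*}
  L_0 := L \otimes N^{-d}.
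\end{equation*}
We write $v_p$ for the $p$-adic valuation, with $v_p(0) = \infty$.

An object of $\Bun_{r,L}$ over a $k$-scheme $S$ is a rank $r$ vector bundle on $C \times S$ whose determinant is,
locally on $S$, isomorphic to the pull-back of $L$. This stack is smooth and geometrically irreducible of
dimension $r^2(g-1) - g$; see \cite[\S 1]{H}. Tensoring with $N$ identifies it with $\Bun_{r, L \otimes N^r}$,
and this changes neither $L_0$ nor $\hcf(r,d)$. In particular, $\Bun_{r,L} \cong \Bun_{r,L_0}$ if $r \mid d$.

We use the language of \cite[\S\S 2--3]{H}. A \emph{$\Gm$-stack} is an algebraic stack, locally of finite type
over $k$, with compatible homomorphisms from $\Gm$ to the automorphism groups of its objects. It is a
\emph{$\Gm$-gerbe} if these are isomorphisms. A vector bundle has \emph{weight} $w$ if $\lambda \in \Gm$ acts on
its fibres as $\lambda^w$. A $1$-morphism has weight $w$ if it sends the automorphism $\lambda$ to $\lambda^w$.
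Two irreducible stacks are \emph{birational} if they have isomorphic dense open substacks, and \emph{stably
birational} if this holds after multiplying each by an affine space.

\begin{defn}
  A \emph{generic gerbe} is an integral $\Gm$-stack $\cB$ with a dense open substack that is a $\Gm$-gerbe.
  A \emph{generic bundle} on $\cB$ is a vector bundle on some dense open substack. We write $\cB \approx \cB'$ if
  there is an isomorphism of weight $1$ between dense open substacks.
\end{defn}

The geometrically stable bundles make $\Bun_{r,L}$ a generic gerbe; we denote their coarse moduli scheme by
$\Buncoarse_{r,L}$. For any generic gerbe $\cB$, let $k(\cB)$ be the function field of the coarse space of a
dense open gerbe. The endomorphisms of a nonzero generic bundle of weight $w$ form a central simple algebra over
$k(\cB)$. Its Brauer class is $w \psi_{\cB}$, where $\psi_{\cB} \in \Br(k(\cB))$ depends only on $\cB$
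\cite[Lemma 3.10]{H}. Put
\begin{equation*}
  I_{\cB}(w) := \ind(w \psi_{\cB}) \qquad \text{for } w \in \mathbb{Z}.
\end{equation*}

\begin{lemma} \label{brauer}
  Let $\cB$ be a generic gerbe.

  i) A generic bundle of rank $n$ and weight $w$ on $\cB$ exists if and only if $I_{\cB}(w) \mid n$. Any two such
  bundles are isomorphic on a dense open substack.

  ii) The function $I_{\cB}$ depends only on the stable birational class of $\cB$.

  iii) $v_p(I_{\cB}(w))$ depends only on $v_p(w)$. It vanishes if $w$ kills the $p$-primary part of
  $\psi_{\cB}$.
\end{lemma}
\begin{proof}
  i) is \cite[Lemma 3.10.iv and v]{H}. It is proved there by Morita theory over $k(\cB)$, with no use of any
  assumption on $k$.

  ii) Purely transcendental extensions preserve indices. An isomorphism of connected $\Gm$-gerbes has weight
  $\pm 1$ \cite[Lemma 2.8]{H}, and $I_{\cB}(-w) = I_{\cB}(w)$.

  iii) The $p$-part of the index is the index of the $p$-primary part, and Brauer classes that generate the same
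  subgroup have the same index.
\end{proof}

\section{Towers of Grassmannian bundles} \label{towers}
If $\cV$ is a generic bundle of some weight on $\cB$, then the bundle $\Gr_j(\cV)$ of $j$-dimensional subspaces
is again a generic gerbe. Its Brauer class is the pull-back of $\psi_{\cB}$.

\begin{defn} \label{deftower}
  A \emph{tower} over a generic gerbe $\cB$ is a stack $\cM = \cM_T$, $T \geq 0$, where
  \begin{equation*}
    \cM_0 = \cB, \qquad \cM_t = \Gr_{j_t}(\cV_t) \longrightarrow \cU_t \subseteq \cM_{t-1}
    \quad (1 \leq t \leq T).
  \end{equation*}
  Here $\cU_t$ is dense and open, and $\cV_t$ is a vector bundle on $\cU_t$ of weight $w_t \in \mathbb{Z}$ and
  rank $n_t \geq j_t$. The triples $(w_t, j_t, n_t)$ are the \emph{steps} of the tower.
\end{defn}

By lemma \ref{brauer}.i, the steps determine the tower up to $\approx$.

\begin{lemma} \label{transport}
  Let $\cM$ be a tower over $\cB \approx \Aa^c \times \cB'$. Then $\cM \approx \Aa^c \times \cM'$ for a tower
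  $\cM'$ over $\cB'$ with the same steps.
\end{lemma}
\begin{proof}
  By lemma \ref{brauer}.i and ii, $\cV_1$ is generically the pull-back of a generic bundle $\cV_1'$ on $\cB'$.
  So $\cM_1 \approx \Aa^c \times \Gr_{j_1}(\cV_1')$, and we continue by induction.
\end{proof}

\begin{lemma} \label{split}
  Let $\cV$ and $\cW$ be generic bundles of weight $w$ on $\cB$, of rank $n$ and $a := I_{\cB}(w)$ respectively.
  Let $0 \leq j \leq n$, and let $m \in \{0, \ldots, a-1\}$ be congruent to $j$ modulo $a$. Then
  \begin{equation*}
    \Gr_j(\cV) \approx \Aa^c \times \Gr_m(\cW) \qquad \text{with} \quad c = j(n-j) - m(a-m).
  \end{equation*}
  In particular, $\Gr_j(\cV) \approx \Aa^{j(n-j)} \times \cB$ if $a \mid j$. If $0 < j < n$, then $c \geq n-a$.
\end{lemma}
\begin{proof}
  We argue as in \cite[\S 5]{KS} and \cite[Lemma 4.5]{H}. Since $a \mid n$, the case $j = n$ is trivial, and
  otherwise $j - m + a \leq n$. By lemma \ref{brauer}.i, we may then assume
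  $\cV = \cW \oplus \cW' \oplus \cW''$ with $\cW'$ of rank $j-m$.

  A general $j$-dimensional subspace of $\cV$ is the graph of a linear map from a $j$-dimensional subspace of
  $\cW \oplus \cW'$ to $\cW''$. These maps form a vector bundle of weight $0$ on $\Gr_j(\cW \oplus \cW')$, which is
  generically trivial by lemma \ref{brauer}.i. The same argument reduces
  $\Gr_j(\cW \oplus \cW') = \Gr_{a-m}(\cW^{\vee} \oplus \cW'^{\vee})$ to $\Gr_{a-m}(\cW^{\vee}) = \Gr_m(\cW)$.
  Comparing dimensions gives $c$.

  Suppose $0 < j < n$. If $m = 0$, then $c \geq n-1$. If $m > 0$, write $j = m+x$ and $n-j = a-m+y$ with
  $x, y \geq 0$. Then $c = my + (a-m)x + xy \geq x+y = n-a$.
\end{proof}

\begin{lemma} \label{product}
  Let $\cX$ and $\cY$ be towers over $\cB$.

  i) $I_{\cY}(w) \mid j$ for every step $(w,j,n)$ of $\cY$.

  ii) If $I_{\cX}(w) \mid j$ for every step $(w,j,n)$ of $\cY$, then
  $\cX \times_{\cB} \cY \approx \Aa^{\dim \cY - \dim \cB} \times \cX$.
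\end{lemma}
\begin{proof}
  i) The tautological subbundle of the step pulls back to a bundle of rank $j$ and weight $w$ on $\cY$.

  ii) $\cX \times_{\cB} \cY$ is a tower over $\cX$ with the steps of $\cY$. Lemmas \ref{split} and
  \ref{transport} replace these steps, one after the other, by affine spaces.
\end{proof}

\section{Extensions by trivial bundles} \label{extensions}
Put $\chi := d + r(1-g)$. On the open substack of $\Bun_{r,L}$ where $\cohom^1(E) = 0$, the spaces $\cohom^0(E)$
form a vector bundle $\cH$ of rank $\chi$ and weight $1$. On the open substack of $\Bun_{r-m,L}$ where
$\Hom(E', \cO_C) = 0$, the spaces $\Ext^1(E', \cO_C)$ form a vector bundle $\cK$ of weight $-1$. The following is
a stack version of the construction in \cite{newstead, BG}.

\begin{prop} \label{exchange}
  If $0 < m < r$ and $m \leq \chi$, then both open substacks are nonempty, and $\Gr_m(\cH) \approx \Gr_m(\cK)$.
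\end{prop}
\begin{proof}
  Let $\cX$ be the moduli stack of exact sequences of vector bundles
  \begin{equation} \label{seq}
    0 \longrightarrow \cO_C \otimes W \longrightarrow E \longrightarrow E' \longrightarrow 0
  \end{equation}
  such that $\cohom^1(E) = 0 = \Hom(E, \cO_C)$. Here $E'$ belongs to $\Bun_{r-m,L}$, and $W$ is a vector space of
  dimension $m$; in a family, $W$ is a vector bundle on the base. Then $E$ belongs to $\Bun_{r,L}$.

  Sending \eqref{seq} to $W \subseteq \cohom^0(E)$ identifies $\cX$ with the open substack of $\Gr_m(\cH)$ where
  $\Hom(E, \cO_C) = 0$ and $\cO_C \otimes W \to E$ is a subbundle.

  On the other hand, $\Hom(E, \cO_C)$ vanishes if and only if $\Hom(E', \cO_C) = 0$ and the connecting map
  $W^{\vee} \to \Ext^1(E', \cO_C)$ is injective. If $\Hom(E', \cO_C) = 0$, then extensions of $E'$ by
  $\cO_C \otimes W$ have no automorphisms, and they are classified by this connecting map, also in families. So
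  its image identifies $\cX$ with the open substack of $\Gr_m(\cK)$ where $\cohom^1(E) = 0$. A scalar
  automorphism of $E$ induces the same scalar on $E'$, so the resulting isomorphism has weight $1$.

  It remains to show $\cX \neq \emptyset$, for which we may assume that $k$ is algebraically closed. As $d > 0$,
  every stable $E$ has $\Hom(E, \cO_C) = 0$. Moreover, $\Gr_m(\cH)$ is irreducible if it is nonempty. Hence it
  suffices to find one bundle $E$ in $\Bun_{r,L}$ with $\cohom^1(E) = 0$ that has a subbundle $\cO_C^m$.

  Choose a line bundle $\Lambda$ of degree $g-1$ without cohomology, and put
  $L_1 := L \otimes \Lambda^{-(r-m-1)}$. Then $\chi(L_1) = \chi + m(g-1) \geq mg$. Thus $\deg(L_1) \geq 2g-1$ and
  $\cohom^1(L_1) = 0$. For general effective divisors $D_1, \ldots, D_m$ of degree $g$, we have
  $\cohom^1(\cO_C(D_i)) = 0$, and $\cohom^0(L_1) \to \bigoplus_i \cohom^0(L_1|_{D_i})$ is surjective. Choose
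  isomorphisms $L_1|_{D_i} \cong \cO_C(D_i)/\cO_C$, and pull back the extension
  \begin{equation*}
    0 \longrightarrow \cO_C^m \longrightarrow \bigoplus_i \cO_C(D_i) \longrightarrow \bigoplus_i L_1|_{D_i}
    \longrightarrow 0
  \end{equation*}
  along $L_1 \to \bigoplus_i L_1|_{D_i}$. This gives an extension $E_1$ of $L_1$ by $\cO_C^m$. Its connecting map
  $\cohom^0(L_1) \to \cohom^1(\cO_C)^m$ is a composite of two surjections, so $\cohom^1(E_1) = 0$. Now
  $E := E_1 \oplus \Lambda^{\oplus (r-m-1)}$ has the required properties.
\end{proof}

\begin{cor} \label{index0}
  $I_{\Bun_{r,L_0}}(w) = r/\hcf(r,w)$ for all $w$.
\end{cor}
\begin{proof}
  This is clear for $\Bun_{1,L_0} \cong \BGm$, so let $r \geq 2$. Over the algebraic closure of $k$, a generic
  bundle of rank $n$ and weight $w$ on $\Bun_{r,L_0}$ exists only if $r \mid wn$, by \cite[Cor. 3.14.i]{H}.
  So the right hand side divides the left hand side.

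  Conversely, twist by a power of $N$ to achieve $\chi = r$. Then $\cH$ is a generic bundle of rank $r$ and weight
  $1$; in particular, $r$ kills the Brauer class. If $p^i \mid r$, then $\bigwedge^{p^i} \cH$ has weight $p^i$, and
  its rank $\binom{r}{p^i}$ has $p$-adic valuation $v_p(r) - i$. Now use lemma \ref{brauer}.i and iii.
\end{proof}

For infinite $k$ and $N = \cO_C(P)$ with $P \in C(k)$, the next statement is \cite[Thm. 5.1]{H}.

\begin{prop} \label{smallweights}
  Let $\cM$ be a tower over $\Bun_{r,L}$ with all $w_t \in \{0, \pm 1\}$. Then
  $\cM \approx \Aa^s \times \Bun_{h,L_0}$ for some $s$, where $h = \hcf(r, d, w_1 j_1, \ldots, w_T j_T)$.
\end{prop}
\begin{proof}
  We use induction on $r$. After twisting by a power of $N$, we have $0 < \chi \leq r$.

  Suppose $\chi < r$, and put $m := \chi$. Then $\Bun_{r,L} \approx \Gr_m(\cH) \approx \Gr_m(\cK)$ by proposition
  \ref{exchange}. This turns $\cM$ into a tower over $\Bun_{r-m,L}$, with an additional first step that has
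  $(w,j) = (-1,m)$. Since $m \equiv d \bmod r$, we have $\hcf(r-m, d, m) = \hcf(r,d)$. So $h$ is unchanged, and
  the induction hypothesis applies.

  Suppose $\chi = r$. Then $r \mid d$ and $\Bun_{r,L} \cong \Bun_{r,L_0}$. If $r \mid w_1 j_1$, then corollary
  \ref{index0} and lemmas \ref{split} and \ref{transport} replace the first step by an affine factor, without
  changing $h$. If repeating this removes all steps, we are done.

  Otherwise we may assume $w_1 = \pm 1$ and $r \nmid j_1$. Since $r \mid n_1$, replacing $(\cV_1, j_1)$ by
  $(\cV_1^{\vee}, n_1 - j_1)$ preserves $h$. So we may assume $w_1 = 1$. Let $0 < m < r$ be congruent to $j_1$
  modulo $r$. Lemma \ref{split} and proposition \ref{exchange} give
  \begin{equation*}
    \cM_1 \approx \Aa^c \times \Gr_m(\cH) \approx \Aa^c \times \Gr_m(\cK).
  \end{equation*}
  By lemma \ref{transport}, $\cM \approx \Aa^c \times \cM'$ for a tower $\cM'$ over $\Bun_{r-m,L}$. It has the same
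  $h$, because $\hcf(r-m, d, m) = \hcf(r, d, j_1)$. The induction hypothesis applies again.
\end{proof}

\begin{rem}
  The existence of $N$ cannot simply be dropped, even for $L = L_0 = \cO_C$. Let $A$ be a biquaternion division
  algebra over $k$, and let $C$ be a smooth complete intersection curve of genus $\geq 2$ in its Severi-Brauer
  variety. Let $\cG$ be the $\Gm$-gerbe over $\mathrm{Spec}(k)$ with class $[A]$. There are line bundles $M$ of
  weight $1$ on $C \times \cG$ and $\Lambda$ of weight $2$ on $\cG$. The bundle
  $M \oplus (M^{-1} \otimes \Lambda)$ defines a morphism $\cG \to \Bun_{2,\cO}$ of weight $1$.

  A nonzero generic bundle $\cV$ of weight $1$ on $\Bun_{2,\cO}$ extends to a coherent sheaf of weight $1$ near
  the image of $\cG$ \cite[Cor. 15.5]{LMB}. This sheaf is perfect, since the stack is smooth. The rank of $\cV$ is
  the Euler characteristic of its derived pull-back to $\cG$, and is therefore divisible by $\ind(A) = 4$. But
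  $I_{\Gr_2(\cV)}(1)$ divides $2$. So $\Gr_2(\cV)$ is not stably birational to $\Bun_{2,\cO}$, although $h = 2$.
\end{rem}

\section{Profiles and models} \label{profiles}
For a central simple algebra $A$ of degree $n$ over a field $F$, let $\SB_j(A)$ be the variety of right ideals of
dimension $jn$. The index reduction formula of Blanchet \cite{blanchet} and Wadsworth \cite{wadsworth} (see also
\cite{MPW}, and \cite{SvdB} for $j = 1$) states that for $j \mid n$ and $\beta \in \Br(F)$,
\begin{equation} \label{reduction}
  \ind \big( \beta_{F(\SB_j(A))} \big)
  = \underset{i \in \mathbb{Z}}{\hcf} \; \frac{j}{\hcf(i,j)} \, \ind(\beta + i[A]).
\end{equation}

\begin{lemma} \label{onestep}
  Let $\cV$ be a generic bundle of weight $u$ on $\cB$, and let $\cX = \Gr_j(\cV)$. For $v = v_p$ and $w \neq 0$,
  \begin{equation*}
    v(I_{\cX}(w)) = \begin{cases}
      v(I_{\cB}(w)) & \text{if } v(u) > v(w),\\
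      \min \big\{ v(I_{\cB}(w)), \, \max\{0, v(uj) - v(w)\} \big\} & \text{if } v(u) \leq v(w).
    \end{cases}
  \end{equation*}
\end{lemma}
\begin{proof}
  If $uj = 0$, then $\cX$ is stably birational to $\cB$ by lemma \ref{split}, and the claim follows. Otherwise the
  same lemma allows us to replace $\cV$ by $\cV^{\oplus j}$, so that $j$ divides its rank. Now $k(\cX)$ is the
  function field of $\SB_j(A)$ for an algebra $A$ over $k(\cB)$ of class $u \psi_{\cB}$. By \eqref{reduction},
  $v(I_{\cX}(w))$ is the minimum of the numbers
  \begin{equation*}
    e_i := \max\{0, v(j) - v(i)\} + v(I_{\cB}(w + iu)), \qquad i \in \mathbb{Z}.
  \end{equation*}
  If $v(iu) > v(w)$, then $e_i \geq v(I_{\cB}(w)) = e_0$ by lemma \ref{brauer}.iii. This covers all $i$ in the
  case $v(u) > v(w)$.

  Now let $v(u) \leq v(w)$. The remaining $i$ satisfy $v(iu) \leq v(w)$, so $e_i \geq \max\{0, v(uj) - v(w)\}$.
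  We can choose $i$ such that $w + iu$ is divisible by an arbitrarily high power of $p$. Then $v(iu) = v(w)$, and
  equality holds.
\end{proof}

\begin{defn} \label{defprofile}
  Let $\cM$ be a tower over $\Bun_{r,L}$. Put $w_0 := 1$ and $j_0 := \hcf(r,d)$. The \emph{profile} of $\cM$
  consists of the numbers
  \begin{equation*}
    \mu_p(i) := \min \{ v_p(w_t j_t) : 0 \leq t \leq T, \ v_p(w_t) \leq i \}
  \end{equation*}
  for all primes $p$ and all $i \geq 0$. We also put
  \begin{equation*}
    h := \hcf(r, d, w_1 j_1, \ldots, w_T j_T) \qquad \text{and} \qquad \rho := \prod_p p^{\mu_p(0)}.
  \end{equation*}
\end{defn}

If $t$ minimises $v_p(w_t j_t)$, then $v_p(w_t) \leq v_p(h)$. Hence
\begin{equation} \label{shape}
  v_p(\rho) = \mu_p(0) \geq \mu_p(1) \geq \cdots, \qquad \mu_p(i) = v_p(h) \ \text{ for } i \geq v_p(h).
\end{equation}
So $h \mid \rho \mid \hcf(r,d)$, and $h$ and $\rho$ have the same prime factors. They are equal if and only if
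every sequence $\mu_p$ is constant.

\begin{prop} \label{index}
  For every tower $\cM$ over $\Bun_{r,L}$ and every $w \neq 0$,
  \begin{equation*}
    v_p(I_{\cM}(w)) = \max \{ 0, \, \mu_p(v_p(w)) - v_p(w) \}.
  \end{equation*}
  The class $\psi_{\cM}$ has order $h$ and index $\rho$. Stably birational towers have the same profile, even if
  they are towers over different stacks $\Bun_{r,L}$.
\end{prop}
\begin{proof}
  For $T = 0$, the formula follows from proposition \ref{smallweights} and corollary \ref{index0}. Lemma
  \ref{onestep} gives the induction step. The formula and \eqref{shape} show that $I_{\cM}(1) = \rho$, and that
  $I_{\cM}(w) = 1$ if and only if $h \mid w$. They also give $\mu_p(i) = i + v_p(I_{\cM}(p^i))$ for
  $i \leq v_p(h)$. So the stable birational invariant $I_{\cM}$ determines the profile.
\end{proof}

\begin{defn} \label{defmodel}
  The \emph{model} $\cN$ of $\cM$ is the tower over $\Bun_{\rho,L_0}$ with the steps
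  \begin{equation*}
    (w, j, n) = \big( \, p^{i - \mu_p(0)} \rho, \ \ p^{\mu_p(i) - i}, \ \ p^{\mu_p(i-1) - i} \, \big),
  \end{equation*}
  one for each pair $(p,i)$ with $p$ prime and $1 \leq i \leq v_p(h)$, in lexicographic order.
\end{defn}

\begin{lemma} \label{model}
  The tower $\cN$ exists, and it has the same profile as $\cM$. Up to $\approx$, it depends only on this profile
  and on $L_0$. Its relative dimension $\delta$ over $\Bun_{\rho,L_0}$ is at most $\rho^2/12$. If $\rho = h$, then
  $\cN \approx \Bun_{h,L_0}$.
\end{lemma}
\begin{proof}
  The step $(p,i)$ satisfies $1 \leq j \leq n$ by \eqref{shape}. It has $v_p(w) = i$ and $v_p(wj) = \mu_p(i)$. For
  primes $q \neq p$, it has $v_q(w) = v_q(wj) = v_q(\rho)$, so it does not affect the profile at $q$.

  Let $\cN'$ be the tower formed by the steps preceding $(p,i)$. Its profile at $p$ takes the value $\mu_p(i-1)$
  at $i$. Proposition \ref{index} gives $I_{\cN'}(w) = p^{\mu_p(i-1) - i} = n$. So the bundle needed for the step
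  $(p,i)$ exists and is generically unique. The same valuations show that $\cN$ has profile $\mu$.

  Since $j(n-j) \leq n^2/4$, we get
  \begin{equation*}
    \delta \leq \frac14 \sum_{p \mid \rho} \sum_{i \geq 1} p^{2 \mu_p(0) - 2i}
    \leq \frac{1}{12} \sum_{p \mid \rho} p^{2 \mu_p(0)} \leq \frac{\rho^2}{12}.
  \end{equation*}
  If $\rho = h$, then $j = n$ in every step.
\end{proof}

\begin{prop} \label{cancel}
  Let $\cM$ be a tower over $\Bun_{r,L_0}$ with model $\cN$. Put $c_0 := \delta$ if $\rho = r$, and
  $c_0 := \rho(r - \rho)$ if $\rho < r$. Then $c_0 \leq r^2/4$, and
  $\Aa^{c_0} \times \cM \approx \Aa^{c_1} \times \cN$ for some $c_1$.
\end{prop}
\begin{proof}
  The bound on $c_0$ is clear from lemma \ref{model}. Write $\cB := \Bun_{r,L_0}$.

  If $\rho = r$, then $\cM$ and $\cN$ are both towers over $\cB$, and $I_{\cM} = I_{\cN}$. Thus lemma \ref{product}
  applies in both directions, and gives
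  \begin{equation*}
    \Aa^{\delta} \times \cM \approx \cM \times_{\cB} \cN \approx \Aa^{\dim \cM - \dim \cB} \times \cN.
  \end{equation*}

  If $\rho < r$, choose a generic bundle $\cW$ of rank $r$ and weight $1$ on $\cB$, and put
  $\cY := \Gr_{\rho}(\cW)$. Since $I_{\cM}(1) = \rho$, lemma \ref{product}.ii gives
  $\Aa^{c_0} \times \cM \approx \cM \times_{\cB} \cY$. The right hand side is a tower over $\cY$. By proposition
  \ref{smallweights}, $\cY \approx \Aa^c \times \Bun_{\rho,L_0}$, where
  \begin{equation*}
    c \geq (g-1)(r^2 - \rho^2) \geq 3 \rho^2 \geq \delta.
  \end{equation*}
  Lemma \ref{transport} now yields $\Aa^{c_0} \times \cM \approx \Aa^c \times \cM'$ for a tower $\cM'$ over
  $\Bun_{\rho,L_0}$. By proposition \ref{index}, $\cM'$ has the same model as $\cM$. Since $c \geq \delta$, the
  first case applied to $\cM'$ completes the proof.
\end{proof}

\section{Proof of the main theorem} \label{main}

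\begin{thm} \label{mainthm}
  Let $k$ be any field, let $C$ have a line bundle $N$ of degree $1$, and let $L$ be a line bundle of degree $d$
  on $C$. Let $\cM$ be a tower over $\Bun_{r,L}$ with steps $(w_t, j_t, n_t)$, the weights $w_t \in \mathbb{Z}$
  being arbitrary. Let $h$, $\rho$ and $\cN$ be as in definitions \ref{defprofile} and \ref{defmodel}, and put
  $s := \dim \cM - \dim \cN$.

  i) $\Aa^c \times \cM \approx \Aa^{c+s} \times \cN$ for $c = \lfloor r^2/4 \rfloor$.

  ii) $\cM \approx \Aa^s \times \cN$ if at least one of the following conditions holds:
  \begin{itemize}
   \item[a)] $r$ does not divide $d$.
   \item[b)] The first $t \geq 1$ with $r \nmid w_t j_t$, if there is one, has $w_t \equiv \pm 1 \bmod r$.
   \item[c)] $\sum_{t \geq 1} j_t (n_t - j_t) \geq r^2$.
   \item[d)] $k$ has characteristic $0$, and each $\cU_t$ contains all points of $\cM_{t-1}$ whose underlying
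    vector bundle on $C$ is semistable.
  \end{itemize}

  iii) If $\rho = h$, then $\cN \approx \Bun_{h,L_0}$. This is the case if $h = 1$, if $\hcf(r,d)$ is squarefree,
  or if all $w_t \in \{0, \pm 1\}$. If $\rho \neq h$, then $\cM$ is not stably birational to $\Bun_{r',L'}$ for
  any $r'$ and $L'$.

  iv) Two towers over $\Bun_{r,L}$ are stably birational if and only if they have the same profile.
\end{thm}
\begin{proof}
  We begin with ii. By propositions \ref{index} and \ref{cancel}, it suffices to show that
  \begin{equation} \label{room}
    \cM \approx \Aa^c \times \cM' \quad \text{for a tower $\cM'$ over some $\Bun_{r',L_0}$ and some } c \geq c_0,
  \end{equation}
  where $c_0 \leq r'^2/4$ is the number attached to $\cM'$ in proposition \ref{cancel}.

  a) Put $r' := \hcf(r,d) \leq r/2$. Proposition \ref{smallweights} gives
  $\Bun_{r,L} \approx \Aa^c \times \Bun_{r',L_0}$ with $c = (g-1)(r^2 - r'^2) \geq 3 r'^2$. So \eqref{room}
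  follows from lemma \ref{transport}. In the other three cases, we may therefore assume $r \mid d$, and hence
  $L = L_0$.

  b) By corollary \ref{index0} and lemma \ref{split}, the steps before the step $t$ in question only contribute
  affine factors. If there is no such $t$, then $\cM \approx \Aa^s \times \Bun_{r,L_0}$ and $h = \rho = r$, as
  required. Otherwise we tensor $\cV_t$ with a generic line bundle of weight divisible by $r$ to achieve
  $w_t = \pm 1$. Proposition \ref{smallweights} then gives $\cM_t \approx \Aa^c \times \Bun_{r',L_0}$ with
  $r' = \hcf(r, j_t) \leq r/2$. Again $c \geq 3 r'^2$, and \eqref{room} follows.

  c) Put $a_t := I_{\cM_{t-1}}(w_t)$, and let $0 \leq m_t < a_t$ be congruent to $j_t$ modulo $a_t$. Lemmas
  \ref{split} and \ref{transport} give $\cM \approx \Aa^c \times \cM'$, where $\cM'$ is the tower over
  $\Bun_{r,L_0}$ with steps $(w_t, m_t, a_t)$. We bound its relative dimension.

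  Fix a divisor $u$ of $r$, and consider the $t$ with $\hcf(r, w_t) = u$ and $m_t \neq 0$. As $r$ kills the Brauer
  class, $a_t = I_{\cM_{t-1}}(u)$ for these $t$. The first such $a_t$ is at most $r/u$. By lemma \ref{product}.i,
  $I_{\cM_t}(u)$ divides $\hcf(a_t, j_t) \leq a_t/2$. So each further $a_t$ is at most half the previous one.
  Summing over $u$, we get
  \begin{equation*}
    \sum_t m_t (a_t - m_t) \leq \sum_{u \mid r} \frac{r^2}{4u^2} \Big( 1 + \frac14 + \frac1{16} + \cdots \Big)
    < \frac{\pi^2}{18} r^2 < \frac34 r^2.
  \end{equation*}
  Thus $c > r^2/4$, and \eqref{room} holds.

  d) Steps with $j_t \in \{0, n_t\}$ can be omitted, so let $0 < j_t < n_t$ for all $t$. We may assume that
  neither b nor c holds. Then $r \geq 4$, since otherwise all weights are $0$ or $\pm 1$ modulo $r$.

  Over $\bar{k}$, choose a line bundle $\Lambda$ with $\Lambda^{\otimes r} \cong L_0$. The semistable bundle
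  $\Lambda^{\oplus r}$ is a point $x_0 \in \cM_0(\bar{k})$ with automorphism group $\GL_r$. Suppose that
  $x_{t-1} \in \cM_{t-1}(\bar{k})$ lies over $x_0$ and has the same automorphism group. Then $x_{t-1}$ lies in
  $\cU_t$, and the fibre $V_t$ of $\cV_t$ there is a representation of $\GL_r$ of central weight $w_t$. If $\SL_r$
  acts trivially on $V_t$, then $r \mid w_t$, and $\GL_r$ acts by scalars. In that case, any subspace of dimension
  $j_t$ defines a point $x_t$ with automorphism group $\GL_r$, and we continue.

  Since b fails, we reach a first $t$ for which $\SL_r$ acts nontrivially on $V_t$. All earlier weights are
  divisible by $r$. So $\cM_{t-1}$ is birationally an affine space times $\Bun_{r,L_0}$, and
  $a := I_{\cM_{t-1}}(w_t) = r/\hcf(r, w_t)$. Suppose $w_t \equiv \pm 1 \bmod r$. Then $r \mid n_t$, and also
  $r \mid j_t$ because b fails. This gives $j_t(n_t - j_t) \geq r^2$, which we have excluded. Hence
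  $w_t \not\equiv \pm 1 \bmod r$.

  Consequently, $V_t$ has an irreducible $\SL_r$-summand other than the trivial representation, the standard one
  and its dual. Its highest weight is the sum of a dominant weight and one of
  $\omega_2, \ldots, \omega_{r-2}$, $2\omega_1$, $2\omega_{r-1}$, $\omega_1 + \omega_{r-1}$, where the $\omega_i$
  are the fundamental weights. By Weyl's formula, adding a dominant weight does not decrease the dimension.
  Therefore $n_t \geq \binom{r}{2}$.

  Lemmas \ref{split} and \ref{transport} now give $\cM \approx \Aa^c \times \cM'$ for a tower $\cM'$ over
  $\Bun_{r,L_0}$, with $c \geq \binom{r}{2} - a$. If $r \geq 6$, then $c \geq r(r-3)/2 \geq r^2/4$. If $r = 5$,
  then $c \geq 5$, whereas $\rho \in \{1, 5\}$ and so $c_0 \leq 4$. If $r = 4$, then $w_t$ is even, so $a \leq 2$
  and $c \geq 4$. Thus \eqref{room} holds in every case, and ii is proved.

  Part i follows from ii.a if $r \nmid d$, and from proposition \ref{cancel} if $r \mid d$. Part iv follows from i
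  and proposition \ref{index}.

  The first claim of iii is contained in lemma \ref{model}. The listed sufficient conditions follow from
  definition \ref{defprofile} and \eqref{shape}. Finally, the Brauer class of $\Bun_{r',L'}$ has equal order and
  index by proposition \ref{index}, whereas that of $\cM$ has order $h$ and index $\rho$.
\end{proof}

\begin{cor}
  Let $\Omega$ be the number of prime factors of $\hcf(r,d)$, counted with multiplicity. Then the towers over
  $\Bun_{r,L}$ form exactly $2^{\Omega}$ stable birational classes.
\end{cor}
\begin{proof}
  Put $r_0 := \hcf(r,d)$ and $e := v_p(r_0)$. By \eqref{shape}, the numbers $\mu_p(i) - i$ with
  $0 \leq i < v_p(h)$ decrease strictly. They form a subset of $\{1, \ldots, e\}$ which determines $\mu_p$.

  Conversely, let $e \geq e_0 > e_1 > \cdots > e_b = 0$ be given, $b \geq 0$. Steps with
  $(w,j) = (p^{i-e} r_0, p^{e_i})$ for $0 \leq i \leq b$ produce the subset $\{e_0, \ldots, e_{b-1}\}$, and they do
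  not affect other primes. So all subsets occur, independently for each prime.
\end{proof}

\begin{cor} \label{rational}
  In theorem \ref{mainthm}, let $\mathfrak{M}$ be the coarse space of a dense open gerbe in $\cM$.

  i) If $h = 1$, then $\Aa^{r-1} \times \mathfrak{M}$ is rational over $k$. If moreover one of the conditions
  a--d holds, then $\mathfrak{M}$ is rational over $k$.

  ii) The least degree of an integral, generically finite covering of $\mathfrak{M}$ that carries a Poincar\'e
  family is $\rho$.
\end{cor}
\begin{proof}
  i) Here $\cN \approx \BGm$, and $c_0 = r-1$ in proposition \ref{cancel}.

  ii) A Poincar\'e family exists generically on such a covering if and only if its function field splits
  $\psi_{\cM}$; see \cite[Lemma 3.10.vi]{H}. This class has index $\rho$.
\end{proof}

\begin{example}
  Let $k$ be finite, and let $r$ and $\deg(L)$ be coprime. Then $\Buncoarse_{r,L}$ is rational over $k$, whether
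  or not $C$ has a rational point.
\end{example}

\begin{example}
  Let $P \in C(k)$, and let $\cM$ parameterise rank $4$ bundles $E$ with trivial determinant together with a line
  in $\bigwedge^2 E_P$. Then $h = 2$ and $\rho = 4$. So $\cM$ is not stably birational to $\Bun_{2,\cO}$, and no
  double covering of its coarse space carries a Poincar\'e family. Its model is a conic bundle over a dense open
  substack of $\Bun_{4,\cO}$.
\end{example}

\begin{example}
  Let $k = \mathbb{C}$, and let $\sigma$ be a representation of $\GL_r$ of central weight $w$. Consider Schmitt's
  moduli scheme \cite{schmitt} of stable bundles $E$ of rank $r$ and degree $d$, decorated by a point of
  $\mathbb{P} \Hom(E_{\sigma}, M)$, where $M$ is a line bundle of sufficiently large degree. If
  $\hcf(r,d,w) = 1$, then the generic fibre of its determinant map to $\Pic^d(C)$ is \emph{rational}. Stable
  rationality is \cite[Example 5.13]{H}.

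  Indeed, as in that example, the fibre is birational to the coarse space of $\Gr_1(\cV)$ over the function field
  of $\Pic^d(C)$, where $\cV$ has fibres $\Hom(E_{\sigma}, M)$ and weight $-w$. For large $\deg(M)$, boundedness
  gives $\Ext^1(E_{\sigma}, M) = 0$ for all semistable $E$. So condition d holds.
\end{example}

We turn to the towers not covered by theorem \ref{mainthm}.ii. They have $r \mid d$ and relative dimension less
than $r^2$. Since only the weights modulo $r$ matter, there are finitely many of them up to $\approx$, for given
$r$ and $L$. For a single Grassmannian bundle with $h = 1$, the following known results shorten the list. Let $A$
and $B$ be central simple algebras of degree $r$ over an infinite field.
\begin{itemize}
 \item For $0 < j < r$, $\SB_j(A)$ is birational to an affine space times $\SB_{\hcf(r,j)}(A)$ (Florence
  \cite{florence}).
 \item $\SB_1(A)$ and $\SB_1(B)$ are birational if $r$ has two distinct prime factors and $[A]$, $[B]$ generate
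  the same subgroup (Koll\'ar \cite[Thm. 1]{kollar}). The same holds if $r$ is odd and $[B] = 2[A]$ (Tregub
  \cite{tregub}).
\end{itemize}

\begin{cor} \label{single}
  Let $\cV$ be a generic bundle of rank $n$ and weight $w$ on $\Bun_{r,L}$, and let $j \leq n$ satisfy
  $\hcf(r, d, wj) = 1$. Then $\Gr_j(\cV) \approx \Aa^s \times \BGm$ for some $s$, except possibly if all of the
  following hold: $r$ is a prime power dividing $d$; $n = r$; $\min\{j, r-j\} \leq 2$; and
  $w \not\equiv \pm 2^i \bmod r$ for all $i \geq 0$.
\end{cor}
\begin{proof}
  We may assume $L = L_0$ and $r \geq 2$. Then $w$ and $j$ are coprime to $r$, and $r \mid n$. By proposition
  \ref{cancel}, it suffices to split off $r-1$ variables. If $n > r$, lemma \ref{split} does this.

  Let $n = r$. Birational maps of coarse spaces over $k(\Bun_{r,L})$ lift to the gerbes, since these are pulled
  back from the base. So Florence's theorem gives $\Gr_j(\cV) \approx \Aa^c \times \Gr_1(\cV)$ with
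  $c = j(r-j) - (r-1)$. If $3 \leq j \leq r-3$, then $r \geq 7$ and $c \geq 2r - 8 \geq r-1$. If $r$ is not a
  prime power or $w \equiv \pm 2^i$, then the theorems of Koll\'ar and Tregub allow us to replace $\cV$ in
  $\Gr_1(\cV)$ by a bundle of weight $\pm 1$. Then proposition \ref{smallweights} applies.
\end{proof}

The obvious way to settle the case $j = 1$, $n = r$ would be to change the weight by a birational map over the
base. This is as hard as Amitsur's conjecture:

\begin{prop} \label{amitsur}
  Let $k$ have characteristic $0$, and let $w$ be coprime to $r \geq 2$. Let $\cV$ and $\cW$ be generic bundles of
  rank $r$ on $\Bun_{r,\cO}$, of weight $w$ and $1$ respectively. The following are equivalent:
  \begin{itemize}
   \item[i)] $\Gr_1(\cV)$ and $\Gr_1(\cW)$ are birational over $\Bun_{r,\cO}$.
   \item[ii)] For every field $F \supseteq k$ and all central simple $F$-algebras $A$, $B$ of degree $r$ with
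    $[B] = w[A]$, the varieties $\SB_1(A)$ and $\SB_1(B)$ are birational.
  \end{itemize}
\end{prop}
\begin{proof}
  Write $K := k(\Bun_{r,\cO})$ and $\psi := \psi_{\Bun_{r,\cO}}$. Statement i is the special case $F = K$,
  $[A] = \psi$ of ii.

  Conversely, assume i. Let $\cT$ be the stack over $F$ of $A \otimes \cO_C$-modules that correspond to objects of
  $\Bun_{r,\cO}$ under Morita equivalence over $\bar{F}$. It is a form of $\Bun_{r,\cO}$, so it is smooth and
  geometrically irreducible. Its stable locus has coarse space $\Buncoarse_{r,\cO} \otimes_k F$ and Brauer class
  $\psi \pm [A]$. We choose left or right modules so that this class is $\psi - [A]$.

  The module $A \otimes \cO_C$ is an $F$-point of $\cT$. By \cite[Thm. 6.3]{LMB}, there is a smooth morphism
  $Z \to \cT$ from a connected smooth $F$-variety $Z$ with a rational point $z$. Then $F(Z) \supseteq K$, and
  $\psi = [A]$ in $\Br(F(Z))$. By i, $\SB_1(A)$ and $\SB_1(B)$ are birational over $F(Z)$. Hence they are
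  birational over the function field of a general smooth curve through $z$.

  In characteristic $0$, two smooth proper families over a smooth curve with birational generic fibres have
  birational fibres over every closed point \cite[Thm. 1]{KT}. Applying this at $z$ gives ii.
\end{proof}

\end{document}
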